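\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\af}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
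\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Abelian varieties with imaginary multiplication]{Abelian varieties with imaginary multiplication over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Goodman attached a CM elliptic curve to an abelian threefold with multiplication by an imaginary quadratic field $M$, under a hypothesis on the base number field $K$. We remove this hypothesis and treat every odd dimension and every signature $(r,s)$. If $r-s=1$, the curve is defined over $K$, and so $K$ always contains a singular modulus of $M$. For every $K$ and $M$, we then determine the odd values of $r-s$ that occur over $K$. We show that the set of all values is $e\Z$ or $2e\Z$, where $e$ is the exponent of an explicit subgroup of the class group of $M$, and that the factor $2$ cannot be dropped.
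\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an imaginary quadratic field $M$ and a number field $K$, both inside $\Qbar\subseteq\C$. A \emph{pair} $(A,\iota)$ over $K$ consists of an abelian variety $A$ over $K$ and a unital algebra embedding
$$
\iota\colon M\hookrightarrow \End^0(A_\Qbar).
$$
It has \emph{signature} $(r,s)$ if $\iota(a)$ has characteristic polynomial $(T-a)^r(T-\overline a)^s$ on $\Lie(A_\Qbar)$ for all $a\in M$. We call $r-s$ its \emph{defect}. The defect has the parity of $\dim A$. An elliptic curve with potential complex multiplication by $M$ will always carry its embedding of defect $1$.

Let $\lambda\mid\ell$ be a prime of $M$. We write $V_\lambda(A)$ and $\overline V_\lambda(A)$ for the summands of $V_\ell(A)\otimes_{\Q_\ell}M_\lambda$ on which $\iota(a)$ acts as $a$ and as $\overline a$. They are representations of $G_L$ whenever $\iota$ is defined over $L\supseteq K$.

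Let $\Cl$, $h_M$ and $H$ be the class group, class number and Hilbert class field of $M$. For an integer $n$, let $H_n\subseteq H$ be the field fixed by the $n$-torsion subgroup $\Cl[n]$, and put $J_n=H_n\cap\R$. Thus $[J_n:\Q]=h_M/\#\Cl[n]$ and $J_1=\Q(j(\cO_M))$.

\medskip
\textbf{Main results.} Our first theorem places no condition on $K$.

\begin{theorem}\label{theorem: main}
Let $(A,\iota)$ be a pair over $K$ of odd dimension $g$, signature $(r,s)$ and defect $n>0$, with $\iota$ defined over $KM$. If $M$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, assume that $\iota(M)$ is $G_K$-stable and that $n$ is prime to $\#\cO_M^\times$.

Then $[KH:KM]$ divides $\#\Cl[n]$. Moreover, there are an extension $K'/K$ of degree $[KH:KM]$ and an elliptic curve $E$ over $K'$ with $\End(E_\Qbar)\simeq\cO_M$ such that
\begin{equation}\label{equation: main}
\big(\wedge^gV_\lambda(A)\big)(-s)\simeq V_\lambda(E)^{\otimes n}
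\end{equation}
as $M_\lambda[G_{K'M}]$-modules, for every $\lambda$.

In particular, if $n=1$, then $E$ is defined over $K$, and as $M_\lambda[G_K]$-modules
$$
V_\ell(E)\otimes_{\Q_\ell}M_\lambda\simeq
\begin{cases}
\big(\wedge^gV_\lambda(A)\oplus\wedge^g\overline V_\lambda(A)\big)(-s)&\text{if }K=KM,\\[2pt]
\Ind^K_{KM}\big(\wedge^gV_\lambda(A)\big)(-s)&\text{if }K\neq KM.
\end{cases}
$$
In that case $K$ contains a conjugate of $j(\cO_M)$, and $h_M$ divides $[KM:M]$.
\end{theorem}

Fit\'e and Goodman \cite[Theorem 1.1]{FG25} treat the signature $(2,1)$ and deduce that $h_M\le[KM:M]$. When $K\neq KM$, they assume that $K$ has a real place or contains a conjugate of $j(\cO_M)$. Theorem \ref{theorem: main} shows that the second alternative always holds. Fit\'e and Pedret \cite[\S2]{FP26} extend the case $K=KM$ to higher dimension, still with defect $1$, and also descend the curve when $A$ is defined over $\Q$.

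The degree of $K'$ is the least possible, because $K'M$ must contain $H$. Neither assumption on $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ can be omitted; see Example \ref{example: unstable}. Stability of $\iota(M)$ is not listed among the hypotheses of \cite[Theorem 1.1]{FG25}, but it is used in the proof, and that example shows it is needed there for these two fields. It is automatic when $\End^0(A_\Qbar)$ is a field.

Our second theorem gives the optimal form of the class number bound. Let $\cD_K$ be the set of defects of the pairs over $K$, of any dimension, with $\iota$ defined over $KM$.

\begin{theorem}\label{theorem: defects}
Let $e$ be the exponent of $\Gal(KH/KM)$.
\begin{enumerate}[i)]
\item Either $\cD_K=e\Z$ or $\cD_K=2e\Z$.
\item An odd integer $n$ lies in $\cD_K$ if and only if $K$ contains a conjugate of $J_n$.
\item If $K=\Q$ and $M=\Q(\sqrt{-122655})$, then $e$ is even and $\cD_K=2e\Z$.
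\end{enumerate}
\end{theorem}

Parts i) and ii) determine $\cD_K$ whenever $e$ is odd. For even $e$ one might expect that $\cD_K=e\Z$, since the determinant imposes no further condition. Part iii) disproves this. We do not have a criterion that decides between the two cases for every even $e$.

The inclusion $\cD_K\subseteq e\Z$ is the easy part. For $K=\Q$ it is the restriction on CM newforms with rational coefficients found in \cite{Sch09}, and for threefolds it was anticipated by Shnidman (see \cite[\S1]{FG25}). Stronger restrictions can hold in a fixed dimension, as \cite{FG20} shows for surfaces.

\medskip
\textbf{Applications.} The first application needs no assumption on the field of definition of $\iota$.

\begin{corollary}\label{corollary: odd}
There is a pair of odd dimension over $K$ if and only if some conjugate of $j(\cO_M)$ has odd degree over $K$.
\end{corollary}

The second shows that our bound stays sharp when further endomorphisms are forbidden.

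\begin{corollary}\label{corollary: degrees}
Let $n\geq1$ be odd and let $s\geq1$. Consider the degrees of the number fields over which there is a pair of signature $(s+n,s)$ with $\End^0(A_\Qbar)=\iota(M)$. They are all multiples of $h_M/\#\Cl[n]$. If $n=1$, or if $s$ is large in terms of $M$ and $n$, then all but finitely many positive multiples occur.
\end{corollary}

For instance, if $d$ is large in terms of $M$, then $M$ is the geometric endomorphism algebra of a threefold over some number field of degree $d$ exactly when $h_M\mid d$.

\medskip
\textbf{Outline of the article.} In \S\ref{section: preliminaries} we prove a descent criterion for CM abelian varieties. As in Ribet's descent up to isogeny \cite{Rib92}, it amounts to splitting an algebra of endomorphisms of a Weil restriction, which we do one place at a time. In \S\ref{section: main} we verify the criterion for the determinant of $A$. In \S\ref{section: defects} we combine it with Washington's theorem on class numbers in cyclotomic towers to construct pairs of small defect. In \S\ref{section: cohomological} we extend the case of defect $1$ to CM fields and to all base fields of characteristic zero. The counterexamples are in \S\ref{section: Q}.

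\medskip
\textbf{Notation and terminology.} Number fields are subfields of $\Qbar$, and $c$ or a bar denotes complex conjugation. Algebra embeddings are unital. For a number field $F$ we put $F_\ell=F\otimes\Q_\ell$. The $\ell$-adic cyclotomic character is $\chi_\ell$, Frobenius elements are arithmetic, and $\Ind^K_L$ is induction from $G_L$ to $G_K$. We often use that $V_\ell(X)$ is free over $F_\ell$ for every subfield $F$ of $\End^0(X)$, where $X$ is an abelian variety in characteristic different from $\ell$ (see \cite[Theorem 2.1.1]{Rib76}).

\section{Preliminaries}\label{section: preliminaries}

In this section $F$ is an imaginary abelian number field and $G=\Gal(F/\Q)$.

\subsection*{Equivariant embeddings}
Let $A$ be an abelian variety over $K$ with an embedding $\iota\colon F\hookrightarrow\End^0(A_\Qbar)$. For $t\in G_\Q$, the formula
$$
\iota^t(a)={}^t\big(\iota(t^{-1}a)\big)
$$
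defines an action of $F$ on ${}^tA_\Qbar$. As $G$ is abelian, $\iota^t(a)$ and $\iota(a)$ have the same eigenvalues on the Lie algebras. We call $\iota$ \emph{equivariant} if $\iota^t=\iota$ for all $t\in G_K$. It is then defined over $KF$. If $(B,\iota)$ is equivariant over a finite extension $K_1$ of $K$, then $\prod_{t\in G_K/G_{K_1}}\iota^t$ is an equivariant embedding for $\Res_{K_1/K}B$.

Now take $F=M$ and $a\in M^\times$ with $\overline a=-a$. If the defect is $n$, then $\iota(a)$ has trace $na$ on the Lie algebra. If $\iota(M)$ is $G_K$-stable, then $\iota^t(a)=\pm\iota(a)$ for $t\in G_K$. Hence \emph{an embedding of nonzero defect with $G_K$-stable image is equivariant}. This applies to CM elliptic curves.

An equivariant pair has a polarisation over $K$ whose Rosati involution induces $c$ on $M$. Indeed, scale $a$ so that $\delta=\iota(a)$ is an endomorphism, and replace any polarisation $\varphi$ over $K$ by $a\overline a\varphi+\delta^\vee\varphi\delta$.

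Let $\cE_K$ be the set of defects of equivariant pairs over $K$. It is a subgroup of $\Z$, as one sees by taking products and by composing $\iota$ with $c$. Weil restriction and base change give
\begin{equation}\label{equation: transfer}
[K_1:K]\,\cE_{K_1}\subseteq\cE_K\subseteq\cE_{K_1}.
\end{equation}

\begin{lemma}\label{lemma: equivariant}
Let $(A,\iota)$ be a pair over $K$ of defect $n$. Let $L\supseteq KM$ be a finite Galois extension of $K$ over which $\iota$ is defined. Then $n\in\cE_K+2\cE_L$. In particular, $\cD_K=\cE_K$.
\end{lemma}

\begin{proof}
Let $Y\sim S^k$ be an isotypic component of $A_L$, with $S$ simple. Let $Z$ be the common centre of $\End^0(Y)$ and $\End^0(S)$. If $M$ does not embed in $Z$, then $M\otimes Z$ is a field. By the Skolem--Noether theorem, $\iota|_Y$ and $\iota|_Y\circ c$ are then conjugate, so $\iota|_Y$ has defect $0$.

Otherwise, choose $\iota_Y\colon M\hookrightarrow Z$ whose defect $d_Y$ on $S$ is nonnegative. It commutes with $\iota|_Y$. Thus $Y\sim S^{k_1}\times S^{k_2}$, with $\iota$ acting by $\iota_Y$ on the first factor and by $\iota_Y\circ c$ on the second. The defect of $\iota|_Y$ is $(k_1-k_2)d_Y$, which is congruent to $kd_Y$ modulo $2\cE_L$.

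If $d_Y>0$, then $\iota_Y$ is the only central embedding of positive defect, so $\iota_Y^t=\iota_{{}^tY}$ for $t\in G_K$. The sum of the components with $d_Y>0$ is therefore defined over $K$, and the $\iota_Y$ make it an equivariant pair. Its defect is congruent to $n$ modulo $2\cE_L$. For the last assertion, take $L=KM$ and use \eqref{equation: transfer}.
\end{proof}

\subsection*{Hecke characters}
For a subfield $k\subseteq F$, let $\Sigma_k\in\Z[G]$ be the sum of the elements of $\Gal(F/k)$. Put
$$
X_F=\{\theta\in\Z[G]:(1+c)\theta\in\Z\Sigma_\Q\}.
$$
Let $L\supseteq F$ be a number field. A \emph{Hecke character of $L$ of type $\theta\in X_F$} is a homomorphism $\psi$ from the fractional ideals prime to some modulus $\mathfrak n$ to $F^\times$, such that $\psi((x))=\Nm_{L/F}(x)^\theta$ for $x\equiv1\bmod^\times\mathfrak n$. Note that the values are required to lie in $F$. Raising an ideal to a power lying in the ray shows that
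\begin{equation}\label{equation: ideal}
\psi(\af)\cO_F=\Nm_{L/F}(\af)^\theta.
\end{equation}
By class field theory there are continuous characters $\psi_\ell\colon G_L\to F_\ell^\times$ with $\psi_\ell(\Fr_\PP)=\psi(\PP)$ for almost all $\PP$. We need two known results.

The first concerns a pair $(A,\iota)$ of signature $(r,s)$ and defect $n$, with $\iota$ defined over $L\supseteq KM$. There is an $M$-valued Hecke character $\psi_A$ of $L$ of type $n$ such that
$$
\psi_{A,\ell}(t)=\chi_\ell(t)^{-s}\det\nolimits_{M_\ell}\big(t\mid V_\ell(A)\big)
$$
for all $\ell$ and all $t\in G_L$; see \cite[Proposition 14]{Fit24} and \cite[\S3]{FG25}. By \eqref{equation: ideal}, the ideal $\Nm_{L/M}(\PP)^n$ is principal for almost all $\PP$. Therefore
\begin{equation}\label{equation: class field}
\Gal(LH/L)\subseteq\Cl[n],\qquad\text{that is,}\qquad H_n\subseteq L.
\end{equation}

The second is Casselman's theorem \cite[Theorem 6]{Shi71}, \cite[Theorem 2.5.2]{CCO14}. Let $\Phi\subseteq G$ be a CM type, not necessarily primitive, and put $\theta_\Phi=\sum_{\sigma\in\Phi}\sigma^{-1}$. For every Hecke character $\psi$ of $L$ of type $\theta_\Phi$, there is an abelian variety $B_0$ over $L$, with complex multiplication of type $(F,\Phi)$ over $L$, such that $G_L$ acts on $V_\ell(B_0)$ through $\psi_\ell$ for all $\ell$.

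\subsection*{Descent}
We say that a Hecke character $\psi$ of $KF$ \emph{extends to $K$} if every $\psi_\ell$ extends to a $1$-cocycle $z_\ell\colon G_K\to F_\ell^\times$, for the natural action of $G_K$ on $F$. Equivalently, the action of $G_{KF}$ on $F_\ell$ through $\psi_\ell$ extends to a semilinear action $t*x=z_\ell(t)\,t(x)$ of $G_K$.

\begin{proposition}\label{proposition: descent}
Let $\psi$ be a Hecke character of $KF$ of type $\theta_\Phi$ that extends to $K$. Suppose that $F_0=F\cap K$ is imaginary or has odd degree. Then there is an abelian variety $B$ over $K$ with equivariant complex multiplication of type $(F,\Phi)$, such that $G_{KF}$ acts on $V_\ell(B)$ through $\psi_\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
Put $L=KF$ and $d=[L:K]=[F:F_0]$. Let $B_0$ be given by Casselman's theorem, and let $R=\Res_{L/K}B_0$, with its equivariant embedding $\iota$. Let $Q$ be the algebra of elements of $\End^0(R)$ that commute with $\iota(F)$. It is an $F_0$-algebra.

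Let $U_\ell$ be $V_\ell(B_0)$ with the semilinear action $*$. We have $V_\ell(R)=\bigoplus_{t\in G_K/G_L}t\cdot V_\ell(B_0)$. The map $t\cdot v\mapsto(t*v)\otimes[t]$ is an $F$-linear and $G_K$-equivariant isomorphism
$$
V_\ell(R)\simeq U_\ell\otimes_\Q\Q[\Gal(L/K)].
$$
By Hilbert's Theorem 90, the semilinear representation $F\otimes_\Q\Q[\Gal(L/K)]$ is isomorphic to $F^d$. Hence $V_\ell(R)\simeq U_\ell^d$. The $F_\ell$-linear endomorphisms of $U_\ell$ commuting with $G_K$ are the scalars in $F_{0,\ell}$. Faltings' theorem \cite{Fal83} now gives
$$
Q\otimes\Q_\ell\simeq\mathrm M_d(F_{0,\ell})\qquad\text{for every }\ell.
$$
So $Q$ is central simple over $F_0$ and is split at all finite places.

Suppose that $F_0$ is real. Choose a polarisation of $B_0$ whose Rosati involution induces $c$ on $F$. The Rosati involution of its Weil restriction preserves $\iota(F)$, and so induces a positive involution of the first kind on $Q$. A positive involution is of orthogonal type on a real matrix algebra, and of symplectic type on a quaternionic one. The type does not depend on the place, so $Q$ has the same invariant at all real places. These are odd in number and the invariants sum to zero, so they all vanish.

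In either case $Q$ is split everywhere, and thus $Q\simeq\mathrm M_d(F_0)$. A primitive idempotent of $Q$ cuts out an abelian subvariety $B$ over $K$ with $(R,\iota)\sim(B,\iota)^d$. Each $\sigma\in\Phi$ occurs $d$ times in $\Lie(R_\Qbar)$, and $G_L$ acts on $V_\ell(R)$ through $\psi_\ell$. Hence $B$ is as required.
\end{proof}

\begin{lemma}\label{lemma: extension}
Suppose that $L=KM\neq K$, and let $\psi$ be an $M$-valued Hecke character of $L$ of type $n$. Suppose that, for all $\ell$ and all $t\in G_K\setminus G_L$, the element $\psi_\ell(t^2)$ equals $(-\chi_\ell(t))^n$ and is a norm from $M_\ell$ to $\Q_\ell$. Then $\psi$ extends to $K$.
\end{lemma}

\begin{proof}
Fix such a $t$ and write $\psi_\ell(t^2)=u\overline u$. For $x\in G_L$, apply $\psi_\ell$ to the identity $(xt)^2=x\cdot txt^{-1}\cdot t^2$. This gives $\psi_\ell(x)\psi_\ell(txt^{-1})=\chi_\ell(x)^n$. By \eqref{equation: ideal} we have $\psi_\ell\overline\psi_\ell=\chi_\ell^n$, so $\psi_\ell(txt^{-1})=\overline{\psi_\ell(x)}$. Therefore $t*v=u\overline v$ extends the action of $G_L$ on $M_\ell$ to $G_K$.
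\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: main}

Put $L=KM$. For equivariant pairs of signature $(2,1)$, part i) of the next lemma is \cite[Lemma 4.4]{FG25}. Part ii) takes the place of the hypothesis on $K$ made in that article.

\begin{lemma}\label{lemma: squares}
Let $(A,\iota)$ be a pair over $K\neq L$ of dimension $g$, with $\iota$ defined over $L$. Let $t\in G_K\setminus G_L$.
\begin{enumerate}[i)]
\item If $\iota$ is equivariant or $\cO_M^\times=\{\pm1\}$, then $\det_{M_\ell}(t^2\mid V_\ell(A))=(-\chi_\ell(t))^g$.
\item If $g$ is odd, then $-\chi_\ell(t)$ is a norm from $M_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\iota$ is equivariant. In an $M_\ell$-basis of $V_\ell(A)$, the element $t$ acts as $v\mapsto U\overline v$ for some matrix $U$. Its determinant over $\Q_\ell$ is $(-1)^g\Nm(\det U)$, and it also equals $\chi_\ell(t)^g$ by the Weil pairing. Since $t^2$ has matrix $U\overline U$, we obtain
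$$
\det\nolimits_{M_\ell}(t^2)=\Nm(\det U)=(-\chi_\ell(t))^g.
$$
This proves i) and ii) for equivariant pairs. Part ii) follows in general, because Lemma \ref{lemma: equivariant} provides an equivariant pair of odd dimension.

It remains to prove i) when $\cO_M^\times=\{\pm1\}$. By the Chebotarev density theorem, we may assume that $t$ is a Frobenius element at a degree one prime of good reduction, above a prime $p\neq\ell$ inert in $M$. So let $X$ be an abelian variety over $\F_p$, with Frobenius endomorphism $\pi$ and an embedding $M\hookrightarrow\End^0(X_{\F_{p^2}})$. We must show that
\begin{equation}\label{equation: finite field}
\det\nolimits_{M_\ell}(\pi^2\mid V_\ell(X))=(-p)^{\dim X}.
\end{equation}
The idempotents of the semisimple algebra $Z=\Q[\pi^2]$ commute with $\pi$ and with $M$. We may therefore assume that $Z$ is a field. All conjugates of $\pi^2$ have absolute value $p$, so either $\pi^2=\pm p$ or $Z$ is totally imaginary.

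If $\pi^2=-p$, then \eqref{equation: finite field} is clear. If $\pi^2=p$, then $\pi$ has characteristic polynomial $(T^2-p)^{\dim X}$ and determinant $p^{\dim X}$. Thus $\dim X$ is even and \eqref{equation: finite field} holds.

Suppose that $Z$ is totally imaginary and that $M$ does not embed in $Z$. Then $M\otimes Z$ is a field, and $V_\ell(X)$ is free of some rank $k$ over $(M\otimes Z)_\ell$. Hence $\dim X=k[Z:\Q]$ is even, and the determinant is $\Nm_{Z/\Q}(\pi^2)^k=p^{\dim X}$.

Finally, suppose that $M$ embeds in $Z$, and fix an embedding. Let $d=[Z:M]$ and let $k$ be the rank of $V_\ell(X)$ over $Z_\ell$, so that $\dim X=dk$. The algebraic integer $\beta=\Nm_{Z/M}(\pi^2)$ has absolute value $p^d$. As $p$ is inert and the units are $\pm1$, we have $\beta=\pm p^d$. Decomposing $X_{\F_{p^2}}$ along $M\otimes Z\simeq Z\times Z$ shows that the determinant is $\beta^{k_1}\overline\beta^{k_2}$ with $k_1+k_2=k$. So it equals $\beta^k$, and we are done if $k$ is even. If $k$ is odd, then $Z[\pi]$ cannot be a quadratic field extension of $Z$, so $\pi^2=z^2$ with $z\in Z$. The algebraic integer $\Nm_{Z/M}(z)$ has norm $p^d$. This forces $d$ to be even and $\Nm_{Z/M}(z)=\pm p^{d/2}$. Hence $\beta=p^d$ and $\dim X$ is even, which gives \eqref{equation: finite field}.
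\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
By \eqref{equation: class field}, the degree $[KH:L]$ divides $\#\Cl[n]$, which is odd. Let $K'$ be the field fixed by a Sylow $2$-subgroup of $\Gal(KH/K)$. Then $[K':K]=[KH:L]$ and $K'M=KH$. We replace $K$ by $K'$, and so assume that $H\subseteq L$.

Choose an elliptic curve $E_0$ over $L$ with complex multiplication by $\cO_M$. The character $\psi_A\psi_{E_0}^{-n}$ has type $0$, so it has finite order and takes values in $\cO_M^\times$. Since $n$ is prime to $\#\cO_M^\times$, it is the $n$th power of another such character. Thus $\psi_A=\psi^n$ for an $M$-valued Hecke character $\psi$ of type $1$.

We claim that $\psi$ extends to $K$. There is nothing to prove if $K=L$. Otherwise, Lemma \ref{lemma: squares} i) applies, since stability of $\iota(M)$ implies equivariance. It gives
$$
\psi_\ell(t^2)^n=(-\chi_\ell(t))^{g-2s}=(-\chi_\ell(t))^n\qquad\text{for }t\in G_K\setminus G_L.
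$$
If $t$ is a Frobenius element at a prime outside a finite set, then $\psi_\ell(t^2)$ and $\chi_\ell(t)$ lie in $M^\times$, where the $n$th power map is injective. Hence $\psi_\ell(t^2)=-\chi_\ell(t)$ for these $t$, and by density for all $t\in G_K\setminus G_L$. The claim follows from Lemmas \ref{lemma: squares} ii) and \ref{lemma: extension}.

Proposition \ref{proposition: descent} with $F=M$ now gives an elliptic curve $E$ over $K$ with $\psi_E=\psi$. This is \eqref{equation: main}. If $\End(E_\Qbar)$ has conductor $f$, we divide $E$ by the kernel of the ideal $f\cO_M$. This subgroup is $G_K$-stable, and the quotient has geometric endomorphism ring $\cO_M$.

If $n=1$, then $K'=K$. The displayed isomorphisms follow from \eqref{equation: main}, its conjugate, and the decomposition $V_\ell(E)\otimes M_\lambda=V_\lambda(E)\oplus\overline V_\lambda(E)$, whose summands are exchanged by $G_K\setminus G_L$. Finally $j(E)\in K$ and $H\subseteq L$.
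\end{proof}

\section{Proof of Theorem \ref{theorem: defects}: parts i) and ii)}\label{section: defects}

Both parts rest on the following construction.

\begin{proposition}\label{proposition: construction}
If $n>0$ is even and $H_n\subseteq KM$, then $2n\in\cD_K$.
\end{proposition}

If $h_M=1$, a CM elliptic curve over $\Q$ shows that $\cD_K=\Z$. So we assume that $h_M>1$, whence $\cO_M^\times=\{\pm1\}$. As $\cD_K$ is a group, it suffices to show for each prime $p$ that $2nu\in\cD_K$ for some $u$ prime to $p$. Fix $p$ and a Sylow pro-$p$ subgroup $P$ of $G_K$.

We first choose an imaginary quadratic field $M'\neq M$ of class number prime to $p$. If $p$ is odd, we take $M'=\Q(\sqrt{-1})$. If $p=2$, we take $M'=\Q(\sqrt{-p'})$ for a prime $p'\equiv3\bmod4$ unramified in $KM$.

Let $q$ and $b$ be distinct odd primes different from $p$. Let $F^{(m)}$ be the $m$th layer of the cyclotomic $\Z_q$-extension of $MM'$, and let $C_m$ be its ray class group modulo $b$. Washington's theorem \cite{Was78} states that, for $p\neq q$, the $p$-part of the class number is bounded in the cyclotomic $\Z_q$-extension of an abelian number field. The $p$-part of $(\cO_{F^{(m)}}/b)^\times$ is bounded as well. Indeed, the number of primes above $b$ is bounded, and a $\Z_q$-extension of a finite field has only finitely many $p$-power roots of unity. Hence the $p$-part of $C_m$ is bounded.

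The map $C_m\to C_{m+1}$ is injective on $p$-parts, because its composition with the norm is the $q$th power map. It is therefore bijective on $p$-parts for all $m$ from some $m_0$ on. Choose $m$ with $N=q^{m-m_0}>n$, and put
$$
F=F^{(m)},\qquad F^\flat=F^{(m_0)},\qquad\Gal(F/F^\flat)=\langle\gamma\rangle.
$$

We say that $\theta\in X_F$ is \emph{realised} over a number field $K_1$ if some Hecke character of $K_1F$ of type $\theta$ extends to $K_1$. It is then realised over every finite extension of $K_1$. Let $\cR$ be the set of types realised over some finite extension of $K$ fixed by $P$. This is a subgroup of $X_F$.

We shall use the following remark. If $\theta\in X_F$ and $u\in\cO_F^\times$, then all conjugates of $u^\theta$ have absolute value $1$, so $u^\theta$ is a root of unity. Since $b\geq3$, it follows that
\begin{equation}\label{equation: units}
u^\theta=1\qquad\text{whenever }u\in\cO_F^\times\text{ and }u\equiv1\bmod b.
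\end{equation}

\begin{lemma}\label{lemma: realised}
The group $\cR$ has the following properties.
\begin{enumerate}[i)]
\item It contains $\Sigma_\Q$, $\Sigma_{M'}$ and $n\Sigma_M$.
\item For every $\theta\in X_F$, it contains $p^a\theta$ for some $a\geq0$.
\item It contains $(\gamma-1)X_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The absolute norm realises $\Sigma_\Q$, with cocycles $\chi_\ell$. Since $p\nmid h_{M'}$, the group $P$ fixes a conjugate $j'$ of $j(\cO_{M'})$. An elliptic curve over $K(j')$ with invariant $j'$ has equivariant complex multiplication by $M'$. Its Tate modules, tensored with $F$ over $M'$, realise $\Sigma_{M'}$.

For the third type, write $\Cl[n]$ as a direct sum of cyclic groups, generated by classes $[\af_i]$ of orders $n_i\mid n$. Let $\af_i^{n_i}=(\alpha_i)$. As $n$ is even, the rules
$$
\phi((x))=x^n,\qquad\phi(\af_i)=\alpha_i^{n/n_i}
$$
define a homomorphism to $M^\times$ on the ideals with class in $\Cl[n]$. Since $H_n\subseteq L=KM$, the composition $\psi=\phi\circ\Nm_{L/M}$ is a Hecke character of $L$ of type $n$. Let $\p$ be a degree one prime of $K$ above a rational prime inert in $M$. Then $\Nm_{L/M}(\p\cO_L)=(\Nm\p)$, and so $\psi(\p\cO_L)=(\Nm\p)^n$. By density, $\psi_\ell(t^2)=\chi_\ell(t)^n$ for all $t\in G_K\setminus G_L$, and this is the norm of $\chi_\ell(t)^{n/2}$. By Lemma \ref{lemma: extension}, $\psi$ extends to $K$. Hence $\psi\circ\Nm_{KF/L}$ realises $n\Sigma_M$.

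ii) By \eqref{equation: units}, the map $(x)\mapsto x^\theta$ is well defined on the ray of $F$ modulo $b$. Let $L_1/K$ be a finite Galois extension containing the corresponding ray class field. Composing with the norm gives a Hecke character $\psi$ of $L_1$ of type $\theta$. Let $K_1\subseteq L_1$ be the field fixed by $P$, and let $z_\ell$ be a cocycle representing the corestriction of $\psi_\ell$ to $G_{K_1}$. The transfer corresponds to extension of ideals. Hence $z_\ell$ restricts on $G_{K_1F}$ to the $\ell$-adic character of
$$
\af\longmapsto\prod_{t\in\Gal(K_1F/K_1)}t\big(\psi((t^{-1}\af)\cO_{L_1})\big).
$$
As $G$ is abelian, this Hecke character has type $[L_1:K_1]\theta$, and $[L_1:K_1]$ is a power of $p$.

iii) Let $\theta\in X_F$. Let $I$ be the group of ideals of $F$ of the form $\mathfrak b\cdot(x)$, where $\mathfrak b$ is a fractional ideal of $F^\flat$ prime to $b$ and $x\equiv1\bmod^\times b$. Define
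$$
\phi\colon I\to F^\times,\qquad\phi(\mathfrak b\cdot(x))=x^{(\gamma-1)\theta}.
$$
If $\mathfrak b\cdot(x)$ is trivial, then $x^{\gamma-1}$ is a unit congruent to $1$ modulo $b$. So $\phi$ is well defined by \eqref{equation: units}. It commutes with $G$ and is trivial on the ideals of $F^\flat$.

Let $F^\sharp/F$ be the class field of $I$. It is Galois over $\Q$, and $[F^\sharp:F]$ is prime to $p$ by the choice of $m_0$. The Hecke character $\psi=\phi\circ\Nm_{F^\sharp/F}$ has type $(\gamma-1)\theta$. If $p$ is odd, then $[F^\sharp:\Q]$ is prime to $p$, so $P$ fixes $F^\sharp$ and we are done.

Let $p=2$. Choose a Sylow $2$-subgroup $W$ of $\Gal(F^\sharp/\Q)$ containing the image of $P$, and let $K_1$ be its fixed field. Then $W$ injects into $G$, so $K_1F=F^\sharp$. It suffices to show that $\psi$ extends to $K_1$. Put
$$
\cX=\Gal(F^{\mathrm{ab}}/F),\qquad\cX^\sharp=\Gal(F^{\mathrm{ab}}/F^\sharp).
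$$
By class field theory, $\psi_\ell$ factors through a $G$-equivariant map $\phi_\ell\colon\cX^\sharp\to F_\ell^\times$ induced by $\phi$, and $\phi_\ell\circ\Sigma_{F^\flat}$ is trivial. Let $u\in H^2(W,\cX^\sharp)$ be the class of the extension $\Gal(F^{\mathrm{ab}}/K_1)$. By the inflation--restriction sequence, $\phi_\ell$ extends to a cocycle if and only if $\phi_{\ell*}u=0$.

As $[\cX:\cX^\sharp]$ is odd, we have $H^2(W,\cX^\sharp)=H^2(W,\cX)$. Under this identification, $u$ is the restriction of the class of $\Gal(F^{\mathrm{ab}}/\Q)$ in $H^2(G,\cX)$. It is therefore fixed by $G$, which, being abelian, acts only through the coefficients. Thus
$$
N\phi_{\ell*}u=\phi_{\ell*}\Sigma_{F^\flat}u=0.
$$
Since $N$ is odd and $W$ is a $2$-group, $\phi_{\ell*}u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: construction}]
Write $N=2k+n+1$ with $k\geq0$, and put
$$
\theta_0=n\Sigma_M+\Sigma_{M'}+k\Sigma_\Q.
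$$
The coefficients of $\theta_0$ are nonnegative and constant on the cosets of $\langle\gamma\rangle$. Those at $\sigma$ and $c\sigma$ add up to $N$. From each couple of cosets $\sigma\langle\gamma\rangle\neq c\sigma\langle\gamma\rangle$, select as many elements of the first as the coefficient of $\sigma$, together with the multiples by $c$ of its remaining elements. The inverses of the selected elements form a CM type $\Phi$ with $\Sigma_{F^\flat}\theta_\Phi=\theta_0$.

We have $N\theta_\Phi-\theta_0\in(\gamma-1)X_F$. So $N\theta_\Phi\in\cR$ by parts i) and iii) of Lemma \ref{lemma: realised}. As $p\nmid N$, part ii) gives $\theta_\Phi\in\cR$. Thus $\theta_\Phi$ is realised over a finite extension $K_1$ of $K$ fixed by $P$. Its degree over $K$ is prime to $p$.

We check the remaining hypothesis of Proposition \ref{proposition: descent}. If $p$ is odd, then $P$ fixes $F$, and we enlarge $K_1$ to contain $F$. If $p=2$ and $M\subseteq K$, then $F\cap K_1$ is imaginary. If $p=2$ and $M\not\subseteq K$, then $[K_1MM':K_1]=4$ by the choice of $M'$, and so $F\cap K_1$ has odd degree.

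We obtain $B$ over $K_1$ with equivariant complex multiplication of type $(F,\Phi)$. Counting the elements of $\Phi$ inside and outside $\Gal(F/M)$, we see that $M$ acts on $B$ with defect $n[F^\flat:M]=2nq^{m_0}$. By \eqref{equation: transfer}, the integer $2nq^{m_0}[K_1:K]$ lies in $\cD_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: defects} i) and ii)]
By Lemma \ref{lemma: equivariant} and \eqref{equation: class field}, $\cD_K$ is a subgroup of $e\Z$. If $e$ is even, it contains $2e$ by Proposition \ref{proposition: construction}. If $e$ is odd, it contains $4e$ by the same proposition. It also contains $[KH:K]$, the defect of the Weil restriction of a CM elliptic curve over $KH$, and this number is not divisible by $4$. So again $2e\in\cD_K$. This proves i).

For ii), we may assume that $h_M>1$ and $n>0$. Let $n\in\cD_K$ be odd, and take $K'$ and $E$ from Theorem \ref{theorem: main}. The stabiliser of $j(E)$ in $\Gal(H/\Q)$ is $\{1,c'\}$ for a conjugate $c'$ of $c$. Since $[K':K]$ is odd, we have $G_K=G_{KM}G_{K'}$. By \eqref{equation: class field}, the image of $G_K$ in $\Gal(H/\Q)$ lies in $\Cl[n]\cdot\{1,c'\}$. The field fixed by this group is a conjugate of $J_n$.

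Conversely, suppose that $\tau J_n\subseteq K$ for some $\tau\in G_\Q$. Then $H_n\subseteq KM$, so $e\mid n$. There is an elliptic curve over $\tau J_1$ with potential complex multiplication by $M$. By \eqref{equation: transfer}, the odd number $[J_1:J_n]=\#\Cl[n]$ lies in $\cD_K$. Part i) gives $\cD_K=e\Z$, which contains $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: odd}]
We may assume that $h_M>1$. If there is a pair of odd dimension, then $\cD_K$ contains an odd number by Lemma \ref{lemma: equivariant}. Theorem \ref{theorem: main} then gives a conjugate of $j(\cO_M)$ in an extension of odd degree. For the converse, take the Weil restriction of a CM elliptic curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary: degrees}]
If $\End^0(A_\Qbar)=\iota(M)$, then $\iota$ is equivariant. The first assertion thus follows from Theorem \ref{theorem: defects} ii).

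For the second, fix $a\in M^\times$ with $\overline a=-a$. Let $C$ be an elliptic curve over $\Q$, let $C'$ be its quadratic twist by $M$, and let $f\colon C_M\to C'_M$ be the twisting isomorphism. The formula $\iota(a)(x,y)=(a^2f^{-1}y,fx)$ makes $C\times C'$ an equivariant pair of signature $(1,1)$. Multiply its powers by a CM elliptic curve over $J_1$ if $n=1$, and by an equivariant pair of defect $n$ over $J_n$ in general. This gives an equivariant pair $(A_0,\iota_0)$ over $J_n$ of signature $(s+n,s)$, for $s$ as in the statement. Scale $a$ so that $\iota_0(a)$ is an endomorphism, and polarise $A_0$ as in \S\ref{section: preliminaries}.

Over $J_n$-schemes, consider the polarised abelian schemes $X$ of the same dimension and degree as $A_0$, equipped with an isomorphism $X[3]\simeq A_0[3]$ and with $\delta\in\End(X\otimes_\Q M)$ such that $\delta^2=a^2$ and $\delta^\dagger={}^c\delta=-\delta$. Here $\dagger$ is the Rosati involution. This is a twisted form of a fine moduli problem of PEL type, so it is represented by a smooth quasi-projective $J_n$-scheme. Let $S$ be the component through the rational point $x_0$ given by $A_0$. It is geometrically connected, and $S(\C)$ is the quotient of the symmetric domain of $\mathrm U(s+n,s)$ by an arithmetic group $\Gamma$ \cite[\S9.6]{BL04}. By Borel's density theorem, the Zariski closure of any finite index subgroup of $\Gamma$ contains the special unitary group. As $2s+n\geq3$, its commutant on homology is $M$.

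We now use Serre's specialisation argument \cite[\S10.6]{Ser97}. The image of $\pi_1(S)$ on the $\ell$-adic Tate module has open Frattini subgroup, which defines a connected finite \'etale cover $S'\to S$. At a closed point with connected fibre, the Galois image is the whole image of $\pi_1(S)$. The geometric endomorphism algebra at such a point is therefore $M$.

Hilbert's irreducibility theorem gives one such closed point $x_1$. By Bertini's theorem there is a smooth geometrically connected curve $T\subseteq S$ through $x_0$ and $x_1$. Its preimage $T'\subseteq S'$ is connected, since the fibre over $x_1$ is. For every large $d$, Riemann--Roch gives a function $\varphi$ on the completion of $T$ with polar divisor $d\,x_0$. Apply Hilbert's theorem to the induced map $T'\to\mathbb P^1$. We obtain a fibre of $\varphi$ that is a closed point of $T$ of degree $d$ over $J_n$, with connected fibre in $T'$. Hence the degree $d[J_n:\Q]$ occurs.
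\end{proof}

\section{Cohomological interpretation}\label{section: cohomological}

For an equivariant pair of defect $1$, the isomorphisms \eqref{equation: main} come from a single morphism of Hodge structures. This point of view extends to other fields. It relies on Deligne's theorem on absolute Hodge classes, and on the descent by Weil restriction used for motives by Patrikis, Voloch and Zarhin \cite{PVZ16}.

\begin{theorem}
Let $A$ be an abelian variety over a field $k$ of characteristic zero. Let $F\subseteq\End^0(A_{\bar k})$ be a $G_k$-stable CM field with $2\dim A=d\,[F:\Q]$, where $d=2s+1$. Suppose that each embedding of $F$ occurs $s$ or $s+1$ times in $\Lie(A_{\bar k})$. Then there are an abelian variety $B$ over $k$, with potential complex multiplication by $F$, and $F$-linear isomorphisms of $G_k$-modules
$$
\big(\wedge^d_{F_\ell}V_\ell(A)\big)(-s)\simeq V_\ell(B)\qquad\text{for all }\ell.
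$$
If $\cO_F\subseteq\End(A_{\bar k})$, they can be chosen to identify $(\wedge^d_{\cO_F\otimes\Z_\ell}T_\ell(A))(-s)$ with $T_\ell(B)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is finitely generated and that $\bar k\subseteq\C$. Write $V(X)$ for the first rational homology group of $X(\C)$. The Hodge structure $(\wedge^d_FV(A))(-s)$ is polarisable, has rank one over $F$, and has types $(-1,0)$ and $(0,-1)$. So it is $V(B_0)$ for a CM abelian variety $B_0$, which has a model over a finite extension $k'$ of $k$. Let
$$
u\colon V(A)^{\otimes d}(-s)\longrightarrow V(B_0)
$$
be the natural surjection, and put $u_\ell=u\otimes\Q_\ell$.

By \cite[Proposition 2.9 and Theorem 2.11]{Del82}, for each $t\in G_k$ the maps $t\circ u_\ell\circ t^{-1}$ come from one morphism of Hodge structures ${}^tu$ with target $V({}^tB_0)$. Moreover, after enlarging $k'$, we have ${}^tu=u$ for $t\in G_{k'}$. As $F$ is $G_k$-stable, so is $\ker u_\ell$. Hence all the ${}^tu$ have the same kernel.

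Let $R=\Res_{k'/k}B_0$. The morphism $({}^tu)_{t\in G_k/G_{k'}}$ to $V(R)$ has kernel $\ker u$, and its $\ell$-adic realisations commute with $G_k$. Its image is $V(B)$ for an abelian subvariety $B$ of $R_{\bar k}$. Since $V_\ell(B)$ is $G_k$-stable, $B$ is defined over $k$. This gives the isomorphisms. If $\cO_F$ acts, the $d$th exterior power over $\cO_F$ of the integral homology of $A$ gives a lattice in $V(B)$ with $G_k$-stable completions. It is the integral homology of a variety $k$-isogenous to $B$.
\end{proof}

\section{Counterexamples over $\Q$}\label{section: Q}

\subsection*{The fields with extra units}
We first justify the assumptions in Theorem \ref{theorem: main}.

\begin{example}\label{example: unstable}
Let $M$ be $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, and let $E_1/\Q$ have potential complex multiplication by $\cO_M$. Let $\epsilon\colon G_M\to\cO_M^\times$ be the Kummer character of a generator of a split prime $\mathfrak q\nmid6$. It is totally ramified at $\mathfrak q$ and unramified at $\overline{\mathfrak q}$. Let $E_2/M$ have Hecke character $\psi_{E_1}\epsilon$, and put
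$$
A=E_1\times\Res_{M/\Q}E_2.
$$
Let $M$ act on the second factor through its $\Q$-rational action. The resulting embedding is defined over $M$ and has signature $(2,1)$. We have $\psi_A=\psi_{E_1}\omega$, where $\omega(\p)=\epsilon(\p)\epsilon(\overline\p)$. Inertia at $\mathfrak q$ shows that $\omega$ has order $4$ or $6$. At a split prime $p=\p\overline\p$, the trace of $\Ind^\Q_M(\wedge^3V_\lambda(A))(-1)$ is $\omega(\p)a_p(E_1)$. Since $a_p(E_1)\neq0$, this is irrational for infinitely many $p$. So the representation does not come from an elliptic curve.

Now let $M=\Q(\sqrt{-3})$ and $A=E_1^2\times E_3$, with signature $(3,0)$, where $E_3$ is a nontrivial cubic twist of $E_1$. Then $\psi_A\psi_{E_1}^{-3}$ has order $3$. On the other hand, $\psi_E^3\psi_{E_1}^{-3}$ has order at most $2$ for every $E/\Q$ with potential complex multiplication by $M$. So the condition on $n$ is needed too.
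\end{example}

\subsection*{An obstruction beyond the determinant}
The factor $2$ in Theorem \ref{theorem: defects} iii) comes from the reductions of the Tate modules at primes that ramify in $M$.

\begin{proof}[Proof of Theorem \ref{theorem: defects} iii)]
The discriminant of $M$ is $D=-3\cdot5\cdot13\cdot17\cdot37$. For $p\mid D$, let $\mathfrak l_p$ be the prime above $p$, and view $\varepsilon_p=\big(\frac{\cdot}{p}\big)$ as a character of $\Gal(H/\Q)$. The product $\eta$ of the five $\varepsilon_p$ is the character of $M$, and $\varepsilon_p(\mathfrak l_\ell)=\big(\frac\ell p\big)$ for $\ell\neq p$. This gives the following values.
$$
\begin{array}{c|ccccc}
&\varepsilon_3&\varepsilon_5&\varepsilon_{13}&\varepsilon_{17}&\varepsilon_{37}\\\hline
\mathfrak l_5&-&+&-&-&-\\
\mathfrak l_{13}&+&-&+&+&-\\
\mathfrak l_{17}&-&-&+&-&-\\
\mathfrak l_{37}&+&-&-&-&-
\end{array}
$$
The rows are independent, and $\Cl/\Cl^2$ has rank $4$ by genus theory. So $\Cl[2]$ maps onto $\Cl/\Cl^2$, and $e\equiv2\bmod4$. By part i) and Lemma \ref{lemma: equivariant}, it suffices to exclude an equivariant pair $(A,\iota)$ over $\Q$ of defect $n\equiv2\bmod4$. Suppose that one exists. Its dimension $g$ is even. Let $\ell\in\{13,17\}$.

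\emph{Step 1: a quadratic character $\kappa_\ell$ of $G_\Q$.} The element $\varpi=\sqrt D$ is a uniformiser of the field $M_\ell$. Polarise $A$ as in \S\ref{section: preliminaries}. The Weil pairing on $V_\ell(A)$ is then $\Tr_{M_\ell/\Q_\ell}(\varpi h)$ for a unique hermitian form $h$. For $t\in G_\Q$ we have
$$
h(tx,ty)=\nu(t)\,t(h(x,y)),\qquad\text{where }\nu=\eta\chi_\ell.
$$
Let $\Lambda$ be maximal among the $G_\Q$-stable $\cO_{M_\ell}$-lattices on which $h$ is integral, and let $\Lambda^\vee$ be its dual. If $\varpi^k\Lambda^\vee\subseteq\Lambda$ with $k\geq2$, then $\Lambda+\varpi^{k-1}\Lambda^\vee$ is stable and integral, and so equals $\Lambda$. Hence $\varpi\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$.

Modulo $\varpi$, the form $h$ is nondegenerate and symmetric on $Y=\Lambda/\varpi\Lambda^\vee$, and $\varpi h$ is nondegenerate and alternating on $Y'=\Lambda^\vee/\Lambda$. The dimensions over $\F_\ell$ add up to $g$, so $\dim Y=2a$ is even. The group $G_\Q$ acts on $Y$ by similitudes with multiplier $\nu$. Therefore $\kappa_\ell=\nu^{-a}\det_Y$ takes values in $\{\pm1\}$. On $G_M$ we have $\det_{Y'}=\chi_\ell^{\dim Y'/2}$, whence
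\begin{equation}\label{equation: kappa}
\kappa_\ell(\Fr_\p)\equiv\psi_A(\p)\,(\Nm\p)^{-n/2}\pmod{\mathfrak l_\ell}
\end{equation}
for almost all primes $\p$ of $M$.

\emph{Step 2: $\kappa_\ell$ is unramified at $p\in\{5,37\}$.} Since $p\equiv\ell\equiv1\bmod4$, there is a character $\xi\colon G_\Q\to\F_\ell^\times$ of order $4$ and conductor $p$. The multiplier $\nu\xi^2$ of $Y\otimes\xi$ is unramified at $p$. Its value at Frobenius is $\pm p$, which is not a square modulo $\ell$. Inertia acts on $Y\otimes\xi$ by isometries, with determinant $\kappa_\ell$.

Pass to a finite quotient of the decomposition group at $p$ through which all of these factor, and let $S$ be a Sylow $2$-subgroup of it. As $p$ is odd, $S$ meets the inertia subgroup in a cyclic normal subgroup $\langle\tau\rangle$. If $\kappa_\ell$ is ramified, then $\tau$ is a semisimple isometry of $Y\otimes\xi$ of determinant $-1$. Its $(-1)$-eigenspace is then nondegenerate of odd dimension. This space is $S$-stable, because the $S$-conjugates of $\tau$ are odd powers of $\tau$. A similitude of an odd dimensional quadratic space has square multiplier, as one sees by taking determinants. So $\nu\xi^2$ takes square values on $S$, and hence on the whole decomposition group. This is a contradiction.

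\emph{Step 3: the character $\kappa=\kappa_{13}\kappa_{17}$.} Every class in $\Cl[2]$ contains a product of distinct ramified primes. For $\p\nmid D$, we may thus write $\p^{n/2}=(x)\mathfrak r$, where $\mathfrak r$ is such a product and depends only on the class of $\p$. We take $\mathfrak r=(1)$ for the principal class. Since $n/2$ is odd, we may take $\mathfrak r=\mathfrak l_{13}$ for the class of $\mathfrak l_{13}$. By \eqref{equation: ideal},
$$
\psi_A(\p)\,(\Nm\p)^{-n/2}=\pm x/\overline x.
$$
Modulo $\mathfrak l_\ell$, the quotient $x/\overline x$ is $-1$ if $\mathfrak l_\ell\mid\mathfrak r$, and is $1$ otherwise. The unknown sign is the same for both values of $\ell$, so it cancels in $\kappa$. By \eqref{equation: kappa}, $\kappa$ is therefore a character of $\Gal(H/\Q)$ with $\kappa(\mathfrak l_{13})=-1$.

Being quadratic and unramified outside $D$, the character $\kappa$ is a product of some of the $\varepsilon_p$. By Step 2, only $\varepsilon_3$, $\varepsilon_{13}$ and $\varepsilon_{17}$ can appear. All three take the value $1$ at $\mathfrak l_{13}$, which is a contradiction.
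\end{proof}

Step 2 uses the ramification of the genus characters, which disappears over $M$. We leave the following open.

\begin{question}
Is $\cD_K=e\Z$ whenever $K$ contains $M$?
\end{question}

\end{document}
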